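# A short proof that Padé approximants recover the two-locus sampling distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenkins and Song (2012) showed that the neutral two-locus sampling distribution can be expanded to any order in the reciprocal of the recombination rate $\rho$, and that a Padé approximant built from finitely many terms is exact for every $\rho\in[0,\infty)$. Here both results are derived from one identity. On a finite-dimensional space of polynomials, the stationary expectation satisfies $\mathbb E_\rho f=\kappa(f)+\rho^{-1}\mathbb E_\rho Tf$, where $\kappa$ and $T$ are linear and independent of $\rho$. The expansion is therefore a geometric series in $T$, and its sum is a rational function of explicitly bounded degree.

## 1. Introduction

Likelihood methods in population genetics rest on the probability of drawing a given sample from a population at stationarity. For two linked loci, no general closed form for this probability is known. Jenkins and Song (2009, 2010) approached it through an expansion for large recombination rate $\rho$,

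$$
q(\mathbf n)=q_0(\mathbf n)+\frac{q_1(\mathbf n)}{\rho}+\frac{q_2(\mathbf n)}{\rho^2}+\cdots, \tag{1.1}
$$

where $\mathbf n$ is the sample configuration. Two questions arise.

1. How are the coefficients found in general?
2. Do finitely many of them determine $q(\mathbf n)$, even where the series diverges?

Jenkins and Song (2012) settled both. Their main result, Theorem 4.1, states that all Padé approximants of (1.1) of sufficiently high degrees equal $q(\mathbf n)$ for every $\rho\ge0$. Its proof starts from the linear system for two-locus probabilities that goes back to Golding (1984), and takes the unique solvability of that system as given. It then compares degrees using the limits $\rho\to0$ and $\rho\to\infty$. The coefficients come from a separate argument, their Theorem 3.1, which rescales the diffusion, posits a series in $\rho^{-1/2}$ and derives a long recursion for a two-dimensional array.

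In this paper we answer the two questions at once. We show that a polynomial in the gamete frequencies is the sum of a constant, a term whose mean is zero for every $\rho$, and a term whose mean is $1/\rho$ times that of another polynomial in the same finite-dimensional space. Repeating this step produces (1.1), and summing the resulting geometric series shows that $q(\mathbf n)$ is rational. The only equation that has to be solved concerns mutation alone, and an explicit integral solves it. Golding's system and its solvability, the comparison of degrees and the rescaling are all dispensed with. We also obtain a bound on the number of terms required.

Several ingredients are borrowed. The linkage disequilibrium coordinates are due to Ohta and Kimura (1969). Their use in the stationarity equation, and the length of a sample, are taken from Jenkins and Song (2012). Correcting a test function by solving a Poisson equation is a standard device in averaging [Kurtz (1973)], and geometric expansions of stationary distributions are familiar for perturbed finite Markov chains [Schweitzer (1968), Avrachenkov, Filar and Haviv (2002)]. The last step, from rationality to Padé approximants, is classical [Baker and Graves-Morris (1996)]; we include its proof.

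Among later works, Jenkins, Fearnhead and Song (2015) and Alberti (2024) give probabilistic derivations of the expansion through first order. Kamm et al. (2016) express $q(\mathbf n)$ through a finite Moran-type chain coupled to the coalescent. Rationality can also be read from their formula, once that construction has been carried out.

Section 2 describes the model. The key identity is stated in Section 3 and the exactness theorem in Section 4. Section 5 recovers the recursion of Jenkins and Song as a corollary. Proofs are collected in Section 6, where Sections 6.1–6.3 contain the whole proof of the exactness theorem.

## 2. Notation and review of previous work

### 2.1. Two loci

Loci $A$ and $B$ have $K$ and $L$ alleles, mutation rates $\theta_A,\theta_B>0$ and irreducible mutation matrices $\mathbf P^A,\mathbf P^B$. Mutation need not be parent-independent. Indices $i,k$ refer to alleles at $A$, and $j,l$ to alleles at $B$. The gamete frequencies $\mathbf x=(x_{ij})$ lie in the simplex $\Delta$, and their marginals are

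$$
y_i=\sum_jx_{ij},\qquad w_j=\sum_ix_{ij}.
$$

All polynomials are regarded as functions on $\Delta$.

A configuration $\mathbf n=(\mathbf a,\mathbf b,\mathbf c)$ has $a_i$ gametes observed only at $A$ with allele $i$, $b_j$ observed only at $B$ with allele $j$, and $c_{ij}$ of type $(i,j)$. The three totals are $a,b,c$, and the *length* of $\mathbf n$ is $a+b+2c$. Given $\mathbf x$, an ordered sample with this configuration has probability

$$
F_{\mathbf n}=\prod_iy_i^{a_i}\prod_jw_j^{b_j}\prod_{i,j}x_{ij}^{c_{ij}}.
$$

### 2.2. The diffusion generator

A single gamete mutates according to the rate matrix $Q$ given by

$$
(\mathbf xQ)_{ij}=\theta_A\sum_kx_{kj}(P^A_{ki}-\delta_{ki})+\theta_B\sum_lx_{il}(P^B_{lj}-\delta_{lj}).
$$

Since $Q$ is irreducible, $\mathbf xe^{tQ}$ converges exponentially fast to its stationary vector $\boldsymbol\pi$.

Let $d_{ij}=x_{ij}-y_iw_j$ be the linkage disequilibrium (LD), and write $\partial_{ij}=\partial/\partial x_{ij}$. The neutral Wright–Fisher diffusion has generator $\frac12(S-\rho R)$, where

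$$
S=\sum_{i,j,k,l}x_{ij}(\delta_{ik}\delta_{jl}-x_{kl})\partial_{ij}\partial_{kl}+M,\qquad
M=\sum_{i,j}(\mathbf xQ)_{ij}\partial_{ij},\qquad
R=\sum_{i,j}d_{ij}\partial_{ij}.
$$

These operators differentiate only along $\Delta$, so they act on functions on $\Delta$.

The sampling distribution is defined by $q(\mathbf n)=\mathbb E_\rho F_{\mathbf n}$, the expectation under the stationary law. For each $\rho\ge0$, this law is the unique probability measure on $\Delta$ such that

$$
\mathbb E_\rho Sf=\rho\,\mathbb E_\rho Rf\qquad\text{for all polynomials } f. \tag{2.1}
$$

This standard fact is what makes $q$ well defined, and it is our only input about the two-locus diffusion. [For uniqueness of the stationary law, see Ethier and Griffiths (1990) or Alberti (2024), Section 2.3. For its characterization by (2.1), see Ethier and Kurtz (1986), Proposition 4.9.2 and Theorem 8.2.8.] We shall use uniqueness only to fill in finitely many values of $\rho$ by continuity.

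We compute $S$ by the product rule

$$
S(f_1\cdots f_n)=\sum_s(Sf_s)\prod_{v\ne s}f_v+\sum_{s\ne t}\Gamma(f_s,f_t)\prod_{v\ne s,t}f_v. \tag{2.2}
$$

The second sum is over ordered pairs, and $\Gamma(f,g)$ is the covariance of $\partial_{IJ}f$ and $\partial_{IJ}g$ when $(I,J)$ has law $\mathbf x$. For linear forms $f=\sum\phi_{ij}x_{ij}$ and $g=\sum\psi_{ij}x_{ij}$,

$$
Sf=Mf,\qquad \Gamma(f,g)=\sum_{i,j}\phi_{ij}\psi_{ij}x_{ij}-fg. \tag{2.3}
$$

## 3. Arbitrary-order asymptotic expansion

### 3.1. Decomposing a polynomial

Fix $\ell\ge0$, and let $\mathcal W$ be the finite-dimensional space spanned by the $F_{\mathbf n}$ of length at most $\ell$. Since $x_{ij}=d_{ij}+y_iw_j$, it is also the span of the monomials

$$
G=\prod_iy_i^{a_i}\prod_jw_j^{b_j}\prod_{i,j}d_{ij}^{r_{ij}},\qquad m=\sum_{i,j}r_{ij},\qquad a+b+2m\le\ell. \tag{3.1}
$$

We call $m$ the *LD degree* of $G$. The rows and columns of $\mathbf d=(d_{ij})$ sum to zero, so $Ry_i=Rw_j=0$ and $Rd_{ij}=d_{ij}$. Hence

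$$
RG=mG. \tag{3.2}
$$

**Lemma 3.1.** *The operator $S$ maps $\mathcal W$ into itself. Every $f\in\mathcal W$ can be written as*

$$
f=\kappa+Rg+Sh, \tag{3.3}
$$

*where $\kappa$ is a constant, $g,h\in\mathcal W$, and $h$ is a polynomial in the marginals alone.*

The proof, in Section 6.1, constructs the decomposition. Note that $\rho$ does not appear in it.

### 3.2. The key identity

Choose a decomposition (3.3) for each member of a basis of $\mathcal W$, and extend linearly. Write $\kappa(f)$ for the constant, and define $T:\mathcal W\to\mathcal W$ by $Tf=Sg$.

**Theorem 3.1.** *For all $f\in\mathcal W$ and $\rho>0$,*

$$
\mathbb E_\rho f=\kappa(f)+\frac1\rho\,\mathbb E_\rho Tf. \tag{3.4}
$$

*Consequently, for every $\mathbf n$ of length at most $\ell$, the expansion (1.1) holds to all orders, with $q_k(\mathbf n)=\kappa(T^kF_{\mathbf n})$.*

## 4. Padé approximants

Put $z=1/\rho$.

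**Definition 4.1.** A $[U/V]$ *Padé approximant* of (1.1) is a rational function $\alpha(z)/\beta(z)$, with $\deg\alpha\le U$, $\deg\beta\le V$ and $\beta(0)=1$, whose Maclaurin series agrees with $\sum_kq_k(\mathbf n)z^k$ through order $U+V$.

As usual, a rational function of $\rho$ is evaluated after common factors have been cancelled. The following is Theorem 4.1 of Jenkins and Song (2012), with an explicit threshold.

**Theorem 4.1.** *In a neutral finite-alleles model, let $\mathbf n$ be any configuration, let $\ell$ be its length, and put $U_0=\dim\mathcal W$. Whenever $U,V\ge U_0$, the $[U/V]$ Padé approximant exists, is unique, and equals $q(\mathbf n)$ for all $\rho\in[0,\infty)$.*

Members of $\mathcal W$ have degree at most $\ell$ on a simplex of dimension $KL-1$, so

$$
U_0\le\binom{\ell+KL-1}{KL-1}.
$$

The coefficients $q_0,\dots,q_{2U_0}$ suffice. For fixed $K$ and $L$, their number is thus polynomial in the sample size.

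## 5. Recovering the level-wise recursion

This section is not needed for Theorem 4.1. It shows that Theorem 3.1 and Corollary 3.1 of Jenkins and Song (2012) follow as well. We do not treat their separate extension to selection.

Let $\mu_k(f)=\kappa(T^kf)$ be the coefficient of $\rho^{-k}$ in $\mathbb E_\rho f$, and set $\mu_k=0$ unless $k$ is a nonnegative integer. For $G$ as in (3.1), Jenkins and Song consider the coefficient of $\rho^{-u/2}$ in $\rho^{m/2}\mathbb E_\rho G$, which is

$$
g_u^{(m)}(\mathbf a,\mathbf b,\mathbf r)=\mu_{(m+u)/2}(G).
$$

**Corollary 5.1.** *The coefficient $g^{(m)}_u$ vanishes if $u<0$ or $m+u$ is odd. The other coefficients are determined as follows.*

*(i) $g_0^{(0)}(\mathbf a,\mathbf b,\mathbf 0)=q^A(\mathbf a)q^B(\mathbf b)$, the product of the one-locus sampling probabilities.*

*(ii) For $m>0$,*

$$
m\,g^{(m)}_u(\mathbf a,\mathbf b,\mathbf r)=\mu_{(m+u)/2-1}(SG).
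$$

*The right side is a linear combination of values of $g_u^{(m-2)}$, $g_{u-1}^{(m-1)}$, $g_{u-2}^{(m)}$ and $g_{u-3}^{(m+1)}$.*

*(iii) For $m=0$ and $u\ge1$, the equations $\mu_{u/2}(SG)=0$ and $\mu_{u/2}(1)=0$ determine $g_u^{(0)}$ from $g^{(1)}_{u-1}$, recursively in $a$ and $b$.*

*The coefficients in (ii) and (iii) are given explicitly by (2.2) and (6.4).*

## 6. Proofs

### 6.1. Proof of Lemma 3.1

Apply (2.2) to the linear factors of $F_{\mathbf n}$. The operator $M$ sends marginals to combinations of marginals, and linear forms to linear forms. By (2.3), $\Gamma$ replaces two factors by a linear form minus their product. A linear form has length at most two, while two factors have total length at least two. Length therefore never increases, and $S\mathcal W\subseteq\mathcal W$.

Let $\mathcal U$ be the subspace of polynomials of the form (3.3). By (3.2), it contains every $G$ with $m\ge1$, since $G=R(G/m)$. Let $H_{a,b}$ be the span of the monomials of degree $a$ in the $y_i$ and degree $b$ in the $w_j$. It remains to show that $H_{a,b}\subseteq\mathcal U$ for $a+b\le\ell$, which we do by induction on $a+b$.

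By (2.3), $\Gamma(y_i,y_k)=\delta_{ik}y_i-y_iy_k$, similarly at locus $B$, and $\Gamma(y_i,w_j)=d_{ij}$. With $\lambda=a(a-1)+b(b-1)\ge0$, the product rule gives, for $h\in H_{a,b}$,

$$
(\lambda-M)h=-Sh+\sum_iy_i\frac{\partial^2h}{\partial y_i^2}+\sum_jw_j\frac{\partial^2h}{\partial w_j^2}+2\sum_{i,j}d_{ij}\frac{\partial^2h}{\partial y_i\,\partial w_j}. \tag{6.1}
$$

The right side lies in $\mathcal U$: the first two sums vanish or are covered by the induction hypothesis, and the third has LD degree one.

Given $f\in H_{a,b}$, take

$$
h(\mathbf x)=\int_0^\infty e^{-\lambda t}\bigl[f(\mathbf xe^{tQ})-f(\boldsymbol\pi)\bigr]\,dt.
$$

The bracket decays exponentially, so the integral converges even if $\lambda=0$. The bracket lies in $H_{a,b}$, because the flow $\mathbf x\mapsto\mathbf xe^{tQ}$ acts linearly on each marginal vector and $1=(\sum_i y_i)^a(\sum_j w_j)^b$. Thus $h\in H_{a,b}$. Since $M$ generates the flow, integration by parts yields

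$$
f=f(\boldsymbol\pi)+(\lambda-M)h, \tag{6.2}
$$

and so $f\in\mathcal U$. ∎

### 6.2. Proof of Theorem 3.1

Take expectations in (3.3). By (2.1) and (3.2),

$$
\mathbb E_\rho Sh=\rho\,\mathbb E_\rho Rh=0,\qquad \mathbb E_\rho Rg=\rho^{-1}\mathbb E_\rho Sg.
$$

This proves (3.4). Iterating it gives

$$
\mathbb E_\rho f=\sum_{k<n}\rho^{-k}\kappa(T^kf)+\rho^{-n}\,\mathbb E_\rho T^nf,
$$

and the last expectation is bounded by $\max_\Delta|T^nf|$, whatever the value of $\rho$. ∎

### 6.3. Proof of Theorem 4.1

Identity (3.4) reads $\mathbb E_\rho[(I-zT)f]=\kappa(f)$. Taking $f=\operatorname{adj}(I-zT)F_{\mathbf n}$, where adj denotes the adjugate, we obtain

$$
q(\mathbf n)=\frac{\kappa\bigl(\operatorname{adj}(I-zT)F_{\mathbf n}\bigr)}{\det(I-zT)}=:\frac{\alpha_0(z)}{\beta_0(z)} \tag{6.3}
$$

whenever $\rho>0$ and $\beta_0(z)\neq0$. Both polynomials have degree at most $U_0$, and $\beta_0(0)=1$. In particular, only finitely many $\rho\ge0$ are excluded.

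These values are filled in by continuity. If $\rho_n\to\rho\in[0,\infty)$, every weak limit point of the corresponding stationary laws satisfies (2.1), and so is the stationary law at $\rho$. As $\Delta$ is compact, $q(\mathbf n)$ is continuous on $[0,\infty)$. The rational function of $\rho$ in (6.3) therefore has no pole there, and equals $q(\mathbf n)$ throughout.

Now let $U,V\ge U_0$. By (6.3), $\alpha_0/\beta_0$ is a $[U/V]$ approximant. If $\alpha/\beta$ is another, then $\alpha\beta_0-\alpha_0\beta$ is divisible by $z^{U+V+1}$ and has degree at most $\max(U,V)+U_0\le U+V$. It is therefore zero, and $\alpha/\beta=\alpha_0/\beta_0$. ∎

### 6.4. Proof of Corollary 5.1

(i) Average (3.3) over populations with $\mathbf d=\mathbf 0$ whose two marginals are independent and have their one-locus stationary laws. The term $Rg$ vanishes. By (6.1), $\frac12Sh$ reduces at $\mathbf d=\mathbf 0$ to the sum of the two one-locus generators applied to $h$, so its average is zero. Hence $\kappa(f)$ is the average of $f$, which gives (i).

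(ii) Comparing coefficients in (2.1) and using (3.2) gives

$$
m\,\mu_k(G)=\mu_{k-1}(SG).
$$

To expand $SG$ by (2.2), we need the following values and their counterparts with the loci exchanged [compare Jenkins, Fearnhead and Song (2015), Proposition 3.1]:

$$
\begin{aligned}
Sy_i&=\theta_A\sum_ky_k(P^A_{ki}-\delta_{ki}),\qquad Sd_{ij}=(\mathbf dQ)_{ij}-2d_{ij},\\
\Gamma(y_i,y_k)&=y_i(\delta_{ik}-y_k),\qquad \Gamma(y_i,w_j)=d_{ij},\\
\Gamma(y_i,d_{kl})&=(\delta_{ik}-y_k)d_{il}-y_id_{kl},\\
\Gamma(d_{ij},d_{kl})&=(\delta_{ik}-y_k)(\delta_{jl}-w_l)(y_iw_j+d_{ij})-(\delta_{ik}-y_k)w_jd_{il}\\
&\qquad-y_i(\delta_{jl}-w_l)d_{kj}+y_iw_jd_{kl}-d_{ij}d_{kl}.
\end{aligned} \tag{6.4}
$$

The first two lines follow from (2.2) and (2.3). For the rest, put $\xi_i=\mathbf 1_{\{I=i\}}-y_i$ and $\eta_j=\mathbf 1_{\{J=j\}}-w_j$. Up to terms independent of $(I,J)$, the derivatives $\partial_{IJ}$ of $y_i,w_j,d_{ij}$ are $\xi_i,\eta_j,\xi_i\eta_j$, whose means are $0,0,d_{ij}$. Their covariances follow from

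$$
\xi_i\xi_k=(\delta_{ik}-y_k)(y_i+\xi_i)-y_i\xi_k
$$

and the analogous identity for $\eta_j\eta_l$.

By (6.4), every term of $SG$ has LD degree $m-2$, $m-1$, $m$ or $m+1$. This proves (ii). Induction on $k$, starting from $\mu_{-1}=0$, now shows that $\mu_k(G)=0$ for $m>2k$. Thus $g_u^{(m)}=0$ for $u<0$. The vanishing for odd $m+u$ is immediate, since Theorem 3.1 involves only integer powers of $\rho$.

(iii) If $h$ depends only on the marginals, then $\mathbb E_\rho Sh=0$ for all $\rho$. Also $\mathbb E_\rho1=1$. Hence $\mu_{u/2}$ annihilates $Sh$ and the constants when $u\ge1$. Apply it to (6.2) and substitute (6.1). This expresses its values on $H_{a,b}$ through its values on $H_{a-1,b}$, on $H_{a,b-1}$ and on monomials of LD degree one. The last of these are values of $g^{(1)}_{u-1}$. ∎
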